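\documentclass[reqno]{amsproc}
\usepackage{amssymb,euscript,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{opq}[thm]{Problem}

\DeclareMathOperator{\Chi}{\mathsf{Chi}}
\DeclareMathOperator{\paa}{\mathsf{par}}
\newcommand*{\koo}{\mathsf{root}}
\newcommand*{\D}{\,\mathrm{d}}
\newcommand*{\dz}[1]{{\EuScript D}(#1)}
\newcommand*{\Ge}{\geqslant}
\newcommand*{\Le}{\leqslant}
\newcommand*{\cbb}{\mathbb C}
\newcommand*{\nbb}{\mathbb N}
\newcommand*{\rbb}{\mathbb R}
\newcommand*{\zbb}{\mathbb Z}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\ff}{\mathcal F}
\newcommand*{\one}{\mathbf 1}
\newcommand*{\slam}{S_{\boldsymbol\lambda}}
\newcommand*{\tcal}{\mathscr T}
\newcommand*{\xinv}{X_{\mathrm{inv}}}
\newcommand*{\is}[2]{\langle #1,#2\rangle}

\begin{document}
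\title[Prescribed domains of powers]{Subnormal weighted shifts and composition operators with prescribed closures of domains of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every directed tree we determine which sequences of subspaces occur as the closures of the domains of the powers of a subnormal weighted shift with nonzero weights. The same is done for composition operators induced by an arbitrary nonsingular transformation, with the measure varying in its equivalence class. In particular, a transformation induces a subnormal operator with densely defined $n$th power and trivial domain of the $(n+1)$th power if and only if it covers the space infinitely many times. We also show that a subnormal weighted shift need not admit a consistent system of measures, and we find all directed trees on which this happens.
\end{abstract}
\maketitle

\section{Introduction}
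The square of a closed symmetric operator may be defined at the zero vector only. This was discovered by Naimark \cite{nai}. A simpler construction is due to Chernoff \cite{cher}, and higher powers were studied by Schm\"udgen \cite{Schm} (see \cite{Mor,Arl} for more recent work). For weighted shifts on directed trees and for composition operators in $L^2$-spaces, hyponormal examples with this property were given in \cite{jjs-hyp,Bu}. Subnormal examples in which the $n$th power is densely defined and the next one is not were built in \cite{bdjs} on trees with one branching vertex.

The strongest result in this direction known to us is that of Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel \cite[Theorem 3.1]{source}. Call a directed tree {\em extremal} if each vertex has a countably infinite set of children. They proved that, for each $n\Ge 1$, each of the two extremal trees carries a subnormal weighted shift $S$ with nonzero weights such that
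\begin{align} \label{jump}
\text{$S^n$ is densely defined and $\dz{S^{n+1}}=\{0\}$.}
\end{align}
The rootless tree then provides a composition operator satisfying \eqref{jump}. This result concerns two trees and one way in which domains can shrink, and so it leads to the following question.

\begin{opq} \label{Q1}
Given a directed tree, or a nonsingular transformation, which sequences $\{\overline{\dz{S^p}}\}_{p=1}^\infty$ arise from the subnormal weighted shifts, or composition operators, $S$ associated with it?
\end{opq}

We solve Problem \ref{Q1} for all nonsingular transformations of $\sigma$-finite measure spaces (Theorem \ref{main}) and for all directed trees (Theorem \ref{trees}). The transformations for which \eqref{jump} is possible are identified in Corollary \ref{infinite}. The Gauss map is one of them.

In \cite{bdjs,source}, subnormality is obtained from a consistent system of probability measures, a tool developed in \cite{bjjsA,bjjsS,bjjsW}. Given such a system, \eqref{jump} becomes a condition on its moments. One may therefore hope that consistent systems describe all the examples.

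\begin{opq} \label{Q2}
Does every subnormal weighted shift with nonzero weights, or at least every one satisfying \eqref{jump}, admit a consistent system of measures?
\end{opq}

Consistent systems are known to exist for bounded subnormal shifts and under determinacy assumptions (cf.\ \cite{bjjsA} and \cite[Theorem 4.3]{bjjsB}). The examples in \cite{jjs-St,bjjsE,bjjs26} separate subnormality from a necessary condition, namely the generation of Stieltjes moment sequences. We know of no earlier example separating it from the sufficient condition in Problem \ref{Q2}. Theorem \ref{nocc} answers both parts of that problem in the negative and lists the trees on which the answer is positive.

\section{Preliminaries}
We write $\nbb=\{1,2,\ldots\}$, $\zbb_+=\nbb\cup\{0\}$ and $\rbb_+=[0,\infty)$, and we use the conventions $0\cdot\infty=0$ and $1/0=\infty$. A densely defined operator $S$ with domain $\dz{S}$ is {\em subnormal} if it has a normal extension in a possibly larger Hilbert space. It is {\em hyponormal} if $\dz{S}\subseteq\dz{S^*}$ and $\|S^*\psi\|\Le\|S\psi\|$ for $\psi\in\dz{S}$. Subnormality implies hyponormality.

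Let $(X,\mathscr A,m)$ be a $\sigma$-finite measure space and let $\phi\colon X\to X$ be measurable and {\em nonsingular}, that is, preimages of null sets are null. All sets and functions on $X$ are measurable, and relations between them are understood modulo null sets. Denote by $[m]$ the class of $\sigma$-finite measures equivalent to $m$. Only this class matters, so we assume that $m$ is finite. By maximizing $m$, we see that a nonempty family of sets closed under countable unions has a largest member.

For $f\colon X\to[0,\infty]$, the Radon--Nikodym theorem gives a unique function $Lf\colon X\to[0,\infty]$ such that
\begin{align*}
\int g\,Lf\D m=\int (g\circ\phi)f\D m,\quad g\colon X\to[0,\infty].
\end{align*}
The {\em transfer operator} $L$ preserves integrals and countable sums, and it satisfies $L((g\circ\phi)f)=g\,Lf$. The {\em essential image} of a set $A$ is $\phi[A]=\{L\chi_A>0\}$. It is the smallest set $B$ with $A\subseteq\phi^{-1}(B)$. The map $\phi[\,\cdot\,]$ preserves countable unions, and
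\begin{align} \label{image}
\{Lf>0\}=\phi[\{f>0\}],\qquad \phi[A\cap\phi^{-1}(B)]=\phi[A]\cap B.
\end{align}
Its $k$th iterate is denoted by $\phi^k[\,\cdot\,]$.

We say that $B$ is {\em covered twice} (respectively, {\em infinitely many times}) if there is a pair (respectively, an infinite sequence) of pairwise disjoint sets, each with essential image $B$. By \eqref{image}, both properties pass to subsets and to countable disjoint unions, and hence to all countable unions. Let $X_2$ and $X_\infty$ be the largest sets with these properties. Then $X_\infty\subseteq X_2$. For any $A$, the set $\phi[A]\cap\phi[X\setminus A]$ is covered twice, so
\begin{align} \label{satur}
A\subseteq\phi^{-1}(\phi[A])\subseteq A\cup\phi^{-1}(X_2\cap\phi[A]).
\end{align}

A set $Y$ is {\em invariant} if $\phi^{-1}(Y)=Y$. In that case $L(\chi_Yf)=\chi_YLf$. Let $\xinv$ be the largest invariant set disjoint from $X_2$. If $\phi[X]=X$, then \eqref{image} and \eqref{satur} show that $\phi^{-1}(\,\cdot\,)$ and $\phi[\,\cdot\,]$ are mutually inverse on subsets of $\xinv$. Thus $\xinv$ is the invertible part of $\phi$.

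For $\mu\in[m]$, let $C_\mu$ be the {\em composition operator} $\psi\mapsto\psi\circ\phi$ in $L^2(\mu)$ with its maximal domain. Let $f$ be the density of $\mu$ with respect to $m$, so that $0<f<\infty$. Put
\begin{align} \label{Zp}
F_p=f+Lf+\dots+L^pf,\qquad Z_p(\mu)=\{F_p=\infty\},\quad p\in\nbb.
\end{align}
The definition of $L$ gives $\dz{C_\mu^p}=\{\psi\colon\int|\psi|^2F_p\D m<\infty\}$ (cf.\ \cite{bjjsC}). Truncating to the sets $\{F_p\Le kf\}$, $k\in\nbb$, we obtain
\begin{align} \label{closure}
\overline{\dz{C_\mu^p}}=\chi_{X\setminus Z_p(\mu)}L^2(\mu).
\end{align}

For directed trees we follow \cite{jjs}. If $\tcal=(V,E)$ is a directed tree, then $V^\circ$ is the set of vertices other than the root (if there is one), $\paa(v)$ is the parent of $v\in V^\circ$, and $\Chi(u)$ is the set of children of $u$. We put $\paa(Z)=\{\paa(v)\colon v\in Z\cap V^\circ\}$ and denote by $V_\infty$ the set of vertices with infinitely many children. The {\em weighted shift} $\slam$ with weights $\{\lambda_v\}_{v\in V^\circ}$ acts in $\ell^2(V)$, on its maximal domain, by
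\begin{align*}
(\slam\psi)(v)=\lambda_v\psi(\paa(v))\ \text{ for } v\in V^\circ,\qquad (\slam\psi)(\koo)=0.
\end{align*}
A tree with more than one vertex which carries a subnormal shift with nonzero weights is countable and leafless (cf.\ \cite[Proposition 5.2.1]{bjjsA}). Hence only such trees need to be considered.

It is convenient to move the weights into the measure. For $\mu\colon V\to(0,\infty)$, regarded as a measure on $V$, let $S_\mu$ be the operator in $L^2(\mu)$ given by the above formula with all $\lambda_v$ equal to $1$. Given nonzero weights, choose $c\colon V\to\cbb\setminus\{0\}$ with $c(v)=\lambda_vc(\paa(v))$ for $v\in V^\circ$, and set $\mu=|c|^2$. Multiplication by $c$ is then a unitary equivalence between $S_\mu$ and $\slam$. Every $\mu$ arises in this way from positive weights. Formulas \eqref{Zp} and \eqref{closure} apply to $S_\mu$, with $f=\mu$ and $(Lf)(u)=\sum_{v\in\Chi(u)}f(v)$. If $\tcal$ is rootless, then $S_\mu$ is the composition operator induced by $\paa$.

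A {\em consistent system} for $\slam$ is a family $\{P_u\}_{u\in V}$ of Borel probability measures on $\rbb_+$ such that, for some numbers $\varepsilon_u\Ge0$,
\begin{align*}
\D P_u(s)=\sum_{v\in\Chi(u)}|\lambda_v|^2s^{-1}\D P_v(s)+\varepsilon_u\D\delta_0(s),\quad u\in V.
\end{align*}
A densely defined shift admitting such a system is subnormal (cf.\ \cite[Theorem 3]{bdjs}). For nonzero weights the condition forces $P_v(\{0\})=0$ for $v\in V^\circ$. In terms of $\sigma_u=\mu(u)P_u$ it is therefore equivalent to
\begin{align} \label{cc}
\sigma_u(\rbb_+)=\mu(u),\qquad s\D\sigma_u(s)=\sum_{v\in\Chi(u)}\D\sigma_v(s),\quad u\in V.
\end{align}

\section{The main theorem}
By \eqref{closure}, Problem \ref{Q1} asks for the possible sequences $\{Z_p(\mu)\}_{p=1}^\infty$. The answer is as follows. Its proof occupies Section \ref{S4}.

\begin{thm} \label{main}
Let $\phi$ be a nonsingular transformation of a $\sigma$-finite measure space $(X,\mathscr A,m)$ and let $\{Z_p\}_{p=1}^\infty\subseteq\mathscr A$. The following are equivalent\/{\em :}
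\begin{enumerate}
\item[(i)] there is $\mu\in[m]$ such that $C_\mu$ is subnormal and $\overline{\dz{C_\mu^p}}=\chi_{X\setminus Z_p}L^2(\mu)$ for all $p\in\nbb$,
\item[(ii)] the same holds with ``hyponormal'' in place of ``subnormal'',
\item[(iii)] $\phi[X]=X$, the restriction of $m$ to $\xinv$ is equivalent to a $\phi$-invariant $\sigma$-finite measure, and
\begin{align} \label{adm}
Z_1=\varnothing,\qquad Z_p\cup\phi[Z_p]\subseteq Z_{p+1}\subseteq\phi[Z_p]\cup X_\infty,\quad p\in\nbb.
\end{align}
\end{enumerate}
\end{thm}

The condition on $\xinv$ is void when this set is null. In general it cannot be omitted, because an invertible transformation may have no equivalent $\sigma$-finite invariant measure (cf.\ \cite{Orn}).

\begin{cor} \label{infinite}
For every $n\in\nbb$, the following are equivalent\/{\em :}
\begin{enumerate}
\item[(i)] for some $\mu\in[m]$, the operator $C_\mu$ is subnormal and satisfies \eqref{jump},
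\item[(ii)] for some $\mu\in[m]$, the operator $C_\mu$ satisfies \eqref{jump},
\item[(iii)] $X_\infty=X$.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, then $Z_n(\mu)=\varnothing$ and $Z_{n+1}(\mu)=X$, so Lemma \ref{chain} below gives (iii). If (iii) holds, then $\phi[X]=X$ and $\xinv=\varnothing$. Now apply Theorem \ref{main} with $Z_p=\varnothing$ for $p\Le n$ and $Z_p=X$ for $p>n$.
\end{proof}

For example, the Gauss map $x\mapsto 1/x \bmod 1$ maps each interval $(\frac1{j+1},\frac1j)$ diffeomorphically onto $(0,1)$. So for each $n$ it induces a subnormal operator satisfying \eqref{jump} in $L^2((0,1),f\D x)$, for a suitable density $0<f<\infty$.

\begin{thm} \label{trees}
Let $\tcal=(V,E)$ be a countable leafless directed tree and let $\{Z_p\}_{p=1}^\infty$ be a sequence of subsets of $V$. The following are equivalent\/{\em :}
\begin{enumerate}
\item[(i)] there is a subnormal weighted shift $\slam$ on $\tcal$ with nonzero weights such that $\overline{\dz{\slam^p}}=\ell^2(V\setminus Z_p)$ for all $p\in\nbb$,
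\item[(ii)] the same holds with ``densely defined'' in place of ``subnormal'',
\item[(iii)] $Z_1=\varnothing$ and $Z_p\cup\paa(Z_p)\subseteq Z_{p+1}\subseteq\paa(Z_p)\cup V_\infty$ for all $p\in\nbb$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is trivial. The implication (ii)$\Rightarrow$(iii) follows from $F_p\Le F_{p+1}$ and $F_{p+1}(u)=\mu(u)+\sum_{v\in\Chi(u)}F_p(v)$.

Assume (iii). If $\tcal$ is rootless, take $\phi=\paa$ on $X=V$ with the class of the counting measure. Then $\phi[Z]=\paa(Z)$, $\phi[X]=X$ and $X_\infty=V_\infty$. On $\xinv$ the map $\phi$ is a bijection, so it preserves the counting measure there. Thus Theorem \ref{main} yields (i).

If $\tcal$ has a root $w_0$, add new vertices $w_1,w_2,\ldots$ with $\paa(w_i)=w_{i+1}$ for $i\in\zbb_+$, and put
\begin{align*}
\widetilde Z_p=Z_p\cup\{w_i\colon 1\Le i<p,\ w_0\in Z_{p-i}\}.
\end{align*}
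These sets increase with $p$. For $i\Ge1$, we have $w_i\in\widetilde Z_{p+1}$ if and only if $w_{i-1}\in\widetilde Z_p$. Hence they satisfy (iii) on the enlarged tree, which is rootless. Choose $\mu$ on that tree with $S_\mu$ subnormal and $Z_p(\mu)=\widetilde Z_p$ for all $p$. Then $Z_p(\mu|_V)=Z_p$, and $S_{\mu|_V}$ is a densely defined operator in $L^2(\mu|_V)$ extended by $S_\mu$. So it is subnormal.
\end{proof}

\begin{rem}
On an extremal tree, the choice $Z_p=\varnothing$ for $p\Le n$ and $Z_p=V$ for $p>n$ recovers \cite[Theorem 3.1]{source}. On the rooted extremal tree we may also let $Z_p$ consist of the vertices at distance at most $p-2$ from the root. This gives a subnormal shift such that $\dz{\slam^p}\neq\{0\}$ for every $p$, while $\bigcap_p\dz{\slam^p}=\{0\}$.

On any countable leafless tree, the largest sequence satisfying (iii) is given by $Z_p=\bigcup_{k=0}^{p-2}\paa^k(V_\infty)$. Hence a subnormal shift with nonzero weights and $\dz{\slam^{n+1}}=\{0\}$ exists if and only if $V_\infty$ can be reached from every vertex by a directed path of length at most $n-1$.
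\end{rem}

Our last result, proved in Section \ref{S5}, settles Problem \ref{Q2}.

\begin{thm} \label{nocc}
Let $\tcal=(V,E)$ be a countable leafless directed tree.
\begin{enumerate}
\item[(i)] If every vertex in $V^\circ$ has exactly one child, then every subnormal weighted shift on $\tcal$ with nonzero weights admits a consistent system.
\item[(ii)] Otherwise, for every sequence satisfying Theorem {\em \ref{trees}(iii)}, the shift in Theorem {\em \ref{trees}(i)} can be chosen so that it admits no consistent system.
\end{enumerate}
\end{thm}

In particular, for each $n$ both extremal trees carry subnormal shifts which satisfy \eqref{jump} and have no consistent system. On a rootless tree, \eqref{cc} is the consistency condition (CC) of \cite{bjjsS}. Hence (CC) is not necessary for the subnormality of a composition operator. Finally, the determinacy hypothesis in \cite[Theorem 4.3]{bjjsB}, which deals with trees having one branching vertex, can be dropped precisely when that vertex is the root.

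\section{The proof of the main theorem} \label{S4}
The required measure will have as its density a sum of nonnegative eigenfunctions of $L$. We prepare the proof with five lemmas. The first one holds for every composition operator.

\begin{lem} \label{chain}
For every $\mu\in[m]$ and $p\in\nbb$,
\begin{align*}
Z_p(\mu)\cup\phi[Z_p(\mu)]\subseteq Z_{p+1}(\mu)\subseteq\phi[Z_p(\mu)]\cup X_\infty.
\end{align*}
\end{lem}

\begin{proof}
Clearly $Z_p(\mu)\subseteq Z_{p+1}(\mu)$. Write $F_p=g+\infty\cdot\chi_{Z_p(\mu)}$ with $0\Le g<\infty$. Since $F_{p+1}=f+LF_p$, we have $Z_{p+1}(\mu)=\phi[Z_p(\mu)]\cup B$, where $B=\{Lg=\infty\}$. It remains to show that $B$ is covered infinitely many times.

Set $H_i=\{i-1\Le g<i\}$ for $i\in\nbb$. Then $Lg\Le\sum_i iL\chi_{H_i}$, and each term of this sum is integrable. So almost every $x\in B$ lies in $\phi[H_i]$ for infinitely many $i$. Let $B_{i,j}$ be the set of those $x\in B$ for which $i$ is the $j$th such index. The sets
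\begin{align*}
A_j=\bigcup_{i=1}^\infty \big(H_i\cap\phi^{-1}(B_{i,j})\big),\quad j\in\nbb,
\end{align*}
are pairwise disjoint, and $\phi[A_j]=\bigcup_iB_{i,j}=B$ by \eqref{image}.
\end{proof}

For a set $A$ and a function $0\Le g<\infty$, define
\begin{align*}
M_Ag=\chi_A\cdot\Big(\frac{g}{L\chi_A}\Big)\circ\phi,
\end{align*}
where the quotient is taken to be $0$ off $\phi[A]$. Then $M_Ag$ is finite and
\begin{align} \label{lift}
LM_Ag=\chi_{\phi[A]}\,g,\qquad \{M_Ag>0\}\subseteq A\cap\phi^{-1}(\{g>0\}).
\end{align}
Series like the one in the next lemma are a familiar source of conditionally invariant measures (cf.\ \cite{DY}).

\begin{lem} \label{eigen}
Suppose that $\phi[R]=X$, $s>0$ and $0\Le g<\infty$. Then the $[0,\infty]$-valued function
\begin{align*}
\varGamma_{R,s}\,g=\sum_{k=0}^\infty s^kM_R^kg+\sum_{k=1}^\infty s^{-k}L^kg
\end{align*}
satisfies $L\varGamma_{R,s}\,g=s\varGamma_{R,s}\,g$.
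\end{lem}

\begin{proof}
Apply $L$ term by term and use $LM_R^kg=M_R^{k-1}g$ for $k\Ge1$.
\end{proof}

\begin{lem} \label{hypo}
If $\mu\in[m]$ and $C_\mu$ is hyponormal, then $\phi[X]=X$ and there is a function $0\Le g<\infty$ with $Lg=g$ and $\{g>0\}=\xinv$.
\end{lem}

\begin{proof}
Let $f$ be the density of $\mu$. Write $C=C_\mu$, $h=Lf/f$ and $h_2=L^2f/f$. As $C$ is densely defined, $h$ is finite and there is $\psi\in\dz{C}$ with $\psi>0$. The function $\psi_0=\chi_{\{h=0\}}\psi$ satisfies $C\psi_0=0$, so $C^*\psi_0=0$. Hence $\int\psi_0\,(\psi\circ\phi)\D\mu=0$, which gives $\psi_0=0$. Thus $h>0$, that is, $\phi[X]=X$.

For $\psi\in\dz{C^2}$ we have $\|C\psi\|^2=\is{C^*C\psi}{\psi}\Le\|C^2\psi\|\|\psi\|$. Therefore
\begin{align*}
\int(t^2-2th+h_2)|\psi|^2\D\mu\Ge0,\quad t>0.
\end{align*}
By the description of $\dz{C^2}$, it follows that $t^2-2th+h_2\Ge0$ for all rational $t>0$. Hence $h^2\Le h_2$.

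From now on we work on $\xinv$. There $\phi^{-1}(\,\cdot\,)$ is an automorphism of the measure algebra, so $T\theta=\theta\circ\phi$ defines an order automorphism of the space of real measurable functions. We have $L^2f=L(hf)=(T^{-1}h)Lf$, that is, $h_2=h\,T^{-1}h$. Consequently $h\Le T^{-1}h$, and so $Th\Le h$.

Consider the sets $\{g>0\}\subseteq\xinv$, where $0\Le g<\infty$ and $Lg=g$. They are invariant by \eqref{image}. Multiplying $g$ by the characteristic function of an invariant set preserves the equation $Lg=g$. Passing to disjoint sets, we deduce that this family is closed under countable unions. Let $I$ be its largest member and put $Y=\xinv\setminus I$. We have to show that the invariant set $Y$ is null. First we prove that
\begin{align} \label{cons}
\text{if $\theta\colon Y\to\rbb$ and $T\theta\Le\theta$, then $T\theta=\theta$.}
\end{align}
Fix a rational $t$. The sets $W_k=\{T^{k+1}\theta\Le t<T^k\theta\}\subseteq Y$, $k\in\zbb$, are pairwise disjoint, and $W_{k+1}=\phi^{-1}(W_k)$. For $k\Ge0$, the finite functions $M_X^k\chi_{W_0}$ and $L^k\chi_{W_0}$ vanish off $W_k$ and $W_{-k}$, respectively. So $\varGamma_{X,1}\chi_{W_0}$ is finite. By Lemma \ref{eigen}, $W_0\subseteq I$, and thus $W_0$ is null. Since $t$ was arbitrary, \eqref{cons} follows.

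In particular, $Th=h$ on $Y$. Fix $t\in(0,1)$ and let $B$ be one of the invariant sets $Y\cap\{h\Le t\}$ and $Y\cap\{h\Ge1/t\}$. Choose $0\Le\psi\in L^1(\mu)$ with $\{\psi>0\}=B$. In the respective cases put
\begin{align*}
\theta=\sum_{k=0}^\infty T^k\psi\qquad\text{or}\qquad\theta=-\sum_{k=1}^\infty T^{-k}\psi.
\end{align*}
Since $\int Tg\D\mu=\int hg\D\mu$ for $g\Ge0$, the term with index $k$ has integral at most $t^k\int\psi\D\mu$. So $\theta$ is finite, and $\theta-T\theta=\psi$. By \eqref{cons}, $B$ is null. It follows that $h=1$ on $Y$, that is, $L(\chi_Yf)=\chi_Yf$. Hence $Y\subseteq I$, and $Y$ is null.
\end{proof}

The next lemma is the key step. It provides a set $R$ for which the first series in Lemma \ref{eigen} is pointwise a finite sum, however large $s$ is.

\begin{lem} \label{escape}
Suppose $\phi[X]=X$ and put $\varOmega=\phi^{-1}(X_2)$. There is a set $R$ with $\phi[R]=X$ and the following property. If $\{u_i\}$ is a countable family of finite nonnegative functions such that the sets $\{u_i>0\}$ are pairwise disjoint subsets of $\varOmega$, then for almost every $x$ there are only finitely many pairs $(i,k)$ with $(M_R^ku_i)(x)\neq0$.
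\end{lem}

\begin{proof}
By the definition of $X_2$, we can split $\varOmega$ into disjoint sets $P$ and $Q$ with $\phi[P]=\phi[Q]=X_2$. The set
\begin{align*}
K=\{x\colon\phi^k(x)\in P\text{ for infinitely many }k\}
\end{align*}
is invariant. Put
\begin{align*}
R=(X\setminus\varOmega)\cup(Q\cap K)\cup(P\setminus K).
\end{align*}
By \eqref{image}, $\phi[R]=(X\setminus X_2)\cup(X_2\cap K)\cup(X_2\setminus K)=X$.

If the forward orbit of $x$ visits $\varOmega$ infinitely often, then it visits $X\setminus R$. Indeed, it visits $P\cap K$ if $x\in K$, and it visits $Q\setminus K$ if $x\notin K$. So for every $x$ there are only finitely many $k$ such that
\begin{align*}
x,\phi(x),\ldots,\phi^{k-1}(x)\in R\quad\text{and}\quad\phi^k(x)\in\varOmega.
\end{align*}
By \eqref{lift}, for $x$ outside a fixed null set, $(M_R^ku_i)(x)\neq0$ implies that $k$ is one of these numbers and that $u_i(\phi^k(x))>0$. For a given $k$, the last inequality holds for at most one $i$.
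\end{proof}

The following is the countable version of Lambert's construction of an extension \cite{Lam}, which was carried over to unbounded operators in \cite{bjjsS}.

\begin{lem} \label{sub}
Suppose that $\mu\in[m]$ has density $\sum_ig_i$, where the sum is countable, $g_i\Ge0$ and $Lg_i=s_ig_i$ with $s_i\in(0,\infty)$. If $C_\mu$ is densely defined, then it is subnormal.
\end{lem}

\begin{proof}
The map $\psi\mapsto s_i^{-1/2}\psi\circ\phi$ is an isometry of $L^2(g_i\D m)$. Let $U_i$ be a unitary extension of it. The operator $N=\bigoplus_is_i^{1/2}U_i$ is normal. The diagonal map $\iota\psi=(\psi)_i$ embeds $L^2(\mu)$ isometrically in $\bigoplus_iL^2(g_i\D m)$. If $\psi\in\dz{C_\mu}$, then $\sum_is_i\int|\psi|^2g_i\D m=\|C_\mu\psi\|^2<\infty$. Hence $\iota\psi\in\dz{N}$ and $N\iota\psi=\iota C_\mu\psi$.
\end{proof}

As in \cite{bdjs,source}, divergence will come from discrete measures whose moments are finite exactly up to order $n$. We use $\sum_{j}2^{-j(n+1)}\delta_{2^j}$.

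\begin{proof}[Proof of Theorem \ref{main}]
The implication (i)$\Rightarrow$(ii) is clear. The implication (ii)$\Rightarrow$(iii) follows from \eqref{closure} and Lemmas \ref{chain} and \ref{hypo}, because $Lg=g$ means that $g\D m$ is $\phi$-invariant.

Assume (iii). Let $\varOmega$ and $R$ be as in Lemma \ref{escape}. Choose $0\Le g_0<\infty$ with $Lg_0=g_0$ and $\{g_0>0\}=\xinv$, and put $g_1=\varGamma_{R,2}\chi_\varOmega$. The first series defining $g_1$ is finite by Lemma \ref{escape}, and the second one is integrable. So $g_1$ is finite and $Lg_1=2g_1$. The set $U=\{g_1>0\}$ contains $\varOmega$ and satisfies $\phi[U]=U$. By \eqref{satur} it is invariant, and it contains $\phi[\varOmega]=X_2$. Hence $X\setminus U\subseteq\xinv$, which means that $g_0+g_1>0$.

Next choose pairwise disjoint sets $A_{n,j}$, $(n,j)\in\nbb^2$, with $\phi[A_{n,j}]=X_\infty$. They are contained in $\varOmega$. Put
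\begin{align*}
D_n=Z_{n+1}\cap X_\infty,\qquad u_{n,j}=M_{A_{n,j}}\chi_{D_n},\qquad g_{n,j}=2^{-jn}\varGamma_{R,2^j}\,u_{n,j},
\end{align*}
and define
\begin{align*}
f=g_0+g_1+\sum_{n,j=1}^\infty g_{n,j}.
\end{align*}
We have $Lu_{n,j}=\chi_{D_n}$ and $Lg_{n,j}=2^jg_{n,j}$. So for $p\in\zbb_+$,
\begin{align} \label{Lpf}
\begin{aligned}
L^pf={}&g_0+2^pg_1+\sum_{n,j=1}^\infty\sum_{k=0}^\infty2^{j(p-n+k)}M_R^ku_{n,j}\\
&+\sum_{n=1}^\infty\sum_{k=0}^\infty\Big(\sum_{j=1}^\infty2^{j(p-n-k-1)}\Big)L^k\chi_{D_n}.
\end{aligned}
\end{align}
The first line of the right-hand side is finite by Lemma \ref{escape}. The coefficient in parentheses is infinite if $n+k<p$, and it is at most $2^{p-n-k}$ otherwise. As $\int L^k\chi_{D_n}\D m\Le m(X)$, the terms with $n+k\Ge p$ have an integrable sum. Thus \eqref{Lpf} gives
\begin{align*}
\{L^pf=\infty\}=Z_p':=\bigcup\{\phi^k[D_n]\colon n\in\nbb,\ k\in\zbb_+,\ n+k<p\}.
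\end{align*}
In particular $Z_0'=Z_1'=\varnothing$. So $0<f<\infty$, and $\D\mu=f\D m$ defines a measure $\mu\in[m]$.

The sets $D_n$ increase, so $Z_{p+1}'=\phi[Z_p']\cup D_p$ for $p\in\nbb$. By \eqref{adm}, also $Z_{p+1}=\phi[Z_p]\cup D_p$. Induction yields $Z_p'=Z_p$ for all $p\in\nbb$. As these sets increase, $Z_p(\mu)=Z_p$. In particular $C_\mu$ is densely defined, and it is subnormal by Lemma \ref{sub}. In view of \eqref{closure}, (i) holds.
\end{proof}

\section{The proof of Theorem \ref{nocc}} \label{S5}
Throughout this section $\tcal$ is countable and leafless. By a {\em normal model} on $\tcal$ we mean a normal operator $N$ together with pairwise orthogonal vectors $x_u\in\dz{N}$, $u\in V$, such that
\begin{align*}
Nx_u=\sum_{v\in\Chi(u)}x_v,\quad u\in V.
\end{align*}
Zero vectors are allowed. We call $u\mapsto\|x_u\|^2$ the {\em mass function} of the model. Taking orthogonal sums and scaling the vectors, we see that mass functions form a convex cone.

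\begin{lem} \label{model}
Let $\mu\colon V\to(0,\infty)$. Then $S_\mu$ is subnormal if and only if $\mu$ is the mass function of a normal model.
\end{lem}

\begin{proof}
If $N$ is a normal extension of the densely defined operator $S_\mu$, take $x_u=\chi_{\{u\}}$. Conversely, given a model, we have $\mu(\Chi(u))=\|Nx_u\|^2<\infty$, so $S_\mu$ is densely defined. The isometry determined by $\chi_{\{u\}}\mapsto x_u$ intertwines $S_\mu$ and $N$ on finitely supported functions. These form a core for $S_\mu$, because the square of its graph norm is $\sum_u|\psi(u)|^2F_1(u)$. Since $N$ is closed, it extends $S_\mu$.
\end{proof}

We will need an explicit Jacobi matrix. Let $\hh$ be the $L^2$-space over $\zbb_+$ in which the point $l$ has mass $2^{-l-1}$, and let $\ff$ be the subspace of finitely supported functions. Put $b_i=\chi_{\{0,\ldots,i\}}$ and $e=2b_0$, so that $\is{q}{e}=q(0)$ for $q\in\hh$. Define a symmetric operator $J\colon\ff\to\ff$ by
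\begin{align*}
\is{Jp}{q}=\sum_{i=0}^\infty2^{i+1}\big(p(i)-p(i+1)\big)\overline{\big(q(i)-q(i+1)\big)},\quad p\in\ff,\ q\in\hh.
\end{align*}
Applying $J$ raises the largest point of the support by one, so the vectors $J^ke$, $k\in\zbb_+$, span $\ff$. Taking $p=b_i$ shows that $(J\ff)^\perp=\cbb\one$, where $\one$ is the constant function $1$. The operator
\begin{align*}
G=\sum_{i=0}^\infty2^{-i-1}\is{\,\cdot\,}{b_i}b_i
\end{align*}
is bounded, positive and injective, and $GJp=\sum_i(p(i)-p(i+1))b_i=p$ for $p\in\ff$. Put $r=Ge$ and $\gamma_k=\is{J^ke}{e}$. Then
\begin{align} \label{numbers}
r(l)=2^{-l},\qquad \|\one\|=\is{e}{\one}=1,\qquad \is{r}{\one}=\tfrac23.
\end{align}
The next lemma is an extremal property of the Friedrichs solution of a Stieltjes moment problem (see \cite{Sim} for background). We prove it directly.

\begin{lem} \label{fried}
If $\alpha$ is a Borel measure on $\rbb_+$ such that $\int s^k\D\alpha=\gamma_k$ for all $k\in\zbb_+$, then $\int s^{-2}\D\alpha\Ge\|r\|^2$.
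\end{lem}

\begin{proof}
We may assume that the last integral is finite. Then $\alpha(\{0\})=0$ and $s^{-1}\in L^2(\alpha)$. There is an isometry $W\colon\hh\to L^2(\alpha)$ with $WJ^ke=s^k$ for all $k$. Put $q=W^*(s^{-1})$. For $p\in\ff$ we have $WJp=sWp$, so
\begin{align*}
\is{Jp}{q}=\int Wp\D\alpha=\is{p}{e}=\is{GJp}{e}=\is{Jp}{r}.
\end{align*}
Hence $q=r+\zeta\one$ for some $\zeta\in\cbb$, and $\int s^{-1}\D\alpha=\is{q}{e}=1+\zeta$. The vector $p=\sum_{i<l}2^{-i-1}b_i$ satisfies $\is{p}{e}=\is{Jp}{p}=1-2^{-l}$. Therefore
\begin{align*}
0\Le\int s^{-1}|1-sWp|^2\D\alpha=1+\zeta-2\is{p}{e}+\is{Jp}{p}=\zeta+2^{-l}.
\end{align*}
Letting $l\to\infty$ gives $\zeta\Ge0$. So $\int s^{-2}\D\alpha\Ge\|q\|^2=\|r+\zeta\one\|^2\Ge\|r\|^2$.
\end{proof}

By rescaling, every measure $\alpha$ on $\rbb_+$ with moments $8^{-k}\gamma_k$ satisfies $\int s^{-2}\D\alpha\Ge64\|r\|^2$. We now go below the sum $65\|r\|^2$ of the two bounds by means of a selfadjoint extension of $J\oplus\frac18J$ which couples the summands. It is an extension of Birman--Kre\u{\i}n--Vishik type (cf.\ \cite{AS}).

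\begin{lem} \label{couple}
Let $w\in V^\circ$, and let $\{v_{1,k}\}_{k=0}^\infty$ and $\{v_{2,k}\}_{k=0}^\infty$ be directed paths starting at two distinct children of $w$. Let $V'$ consist of these paths, $w$ and all ancestors of $w$. There is a normal model whose mass function $\mu_0$ vanishes off $V'$ and satisfies
\begin{align*}
\mu_0(v_{1,k})=\gamma_k,\qquad\mu_0(v_{2,k})=8^{-k}\gamma_k,\qquad\mu_0(\paa(w))=65\|r\|^2-3.
\end{align*}
\end{lem}

\begin{proof}
In $\hh\oplus\hh$ put $\xi_1=(e,0)$, $\xi_2=(0,e)$, $y=(2\cdot\one,-\one)$ and
\begin{align*}
B=(G\oplus8G)+\is{\,\cdot\,}{y}y.
\end{align*}
The operator $B$ is bounded, positive and injective, so $A=B^{-1}$ is positive and selfadjoint. Since $\one\perp J\ff$, the operator $B(J\oplus\frac18J)$ is the identity on $\ff\oplus\ff$. Thus $A$ extends $J\oplus\frac18J$. In particular, for $k\in\zbb_+$ the vectors $A^{k/2}\xi_1$ and $A^{k/2}\xi_2$ are defined and orthogonal, with squared norms $\gamma_k$ and $8^{-k}\gamma_k$.

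Let $\{\epsilon_k\}_{k\in\zbb}$ be the standard basis of $\ell^2(\zbb)$ and let $U\epsilon_k=\epsilon_{k+1}$. The operator $N=U\otimes A^{1/2}$ is normal. Put
\begin{align*}
x_{v_{i,k}}&=\epsilon_k\otimes A^{k/2}\xi_i,&&i=1,2,\ k\in\zbb_+,\\
x_{\paa^{k-1}(w)}&=\epsilon_{-k}\otimes B^{k/2}(\xi_1+\xi_2),&&k\in\nbb,\text{ whenever }\paa^{k-1}(w)\text{ exists},
\end{align*}
and $x_u=0$ for $u\notin V'$. A vertex outside $V'$ has no child in $V'$, so this is a normal model. Finally, $\is{\xi_1+\xi_2}{y}=1$, and \eqref{numbers} gives
\begin{align*}
\|x_{\paa(w)}\|^2&=\|r+2\cdot\one\|^2+\|8r-\one\|^2\\
&=65\|r\|^2+(4-16)\cdot\tfrac23+5=65\|r\|^2-3.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{nocc}]
(ii) Some $w\in V^\circ$ has at least two children. As $\tcal$ is leafless, Lemma \ref{couple} applies and gives $\mu_0$. By Theorem \ref{trees}, there is $\mu_1\colon V\to(0,\infty)$ such that $S_{\mu_1}$ is subnormal and $Z_p(\mu_1)=Z_p$ for all $p$. Put
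\begin{align*}
\nu_j=\mu_0+j^{-1}\mu_1,\quad j\in\nbb.
\end{align*}
By Lemma \ref{model}, each $S_{\nu_j}$ is subnormal. Every $L^p\mu_0$ is finite, because at each vertex it is a sum with at most two nonzero terms. So $Z_p(\nu_j)=Z_p$ for all $p$ and $j$.

Suppose that for every $j$ there is a family $\{\sigma_u^j\}_{u\in V}$ satisfying \eqref{cc} with $\mu=\nu_j$. Write $\sigma_{i,k}^j$ for the measure at $v_{i,k}$. As $j\to\infty$, its total mass tends to $\mu_0(v_{i,k})$ and its first moment $\nu_j(\Chi(v_{i,k}))$ stays bounded. By tightness and a diagonal argument, there is a subsequence along which each $\sigma_{i,k}^j$ converges weakly to a measure $\alpha_{i,k}$ on $\rbb_+$ of total mass $\mu_0(v_{i,k})$.

By \eqref{cc}, $s\D\sigma_{i,k}^j-\D\sigma_{i,k+1}^j$ is a positive measure of total mass at most $j^{-1}\mu_1(\Chi(v_{i,k}))$. Testing against continuous functions of compact support, we get $s\D\alpha_{i,k}=\D\alpha_{i,k+1}$. So the $k$th moment of $\alpha_{i,0}$ equals $\mu_0(v_{i,k})$. Lemma \ref{fried} and its rescaled form now give
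\begin{align} \label{lower}
\int s^{-2}\D(\alpha_{1,0}+\alpha_{2,0})\Ge65\|r\|^2.
\end{align}
On the other hand, applying \eqref{cc} twice yields $\D\sigma_{1,0}^j+\D\sigma_{2,0}^j\Le s^2\D\sigma_{\paa(w)}^j$. Hence
\begin{align*}
\int\min\{s^{-2},c\}\D(\sigma_{1,0}^j+\sigma_{2,0}^j)\Le\nu_j(\paa(w)),\quad c>0.
\end{align*}
Let $j\to\infty$ along the subsequence, and then let $c\to\infty$. The integral in \eqref{lower} turns out to be at most $65\|r\|^2-3$, a contradiction. So some $S_{\nu_j}$ admits no consistent system.

(i) Let $S_\mu$ be subnormal. Take a normal model with mass function $\mu$, and put $A=N^*N$. If $\tcal$ is rootless, then $S_\mu$ is a bilateral shift and the result is classical (cf.\ \cite[Theorem 5]{StSz}). Indeed, if $E_A$ is the spectral measure of $A$, then the measures $\sigma_u=\is{E_A(\cdot)x_u}{x_u}$ satisfy \eqref{cc}.

Suppose $\tcal$ has a root. For $v\in\Chi(\koo)$, let $v=v_0,v_1,\ldots$ be the path issuing from $v$. Then $N^kx_v=x_{v_k}$ for all $k$, so $x_v$ lies in the domain of every power of $A$. For $v,v'\in\Chi(\koo)$, normality gives
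\begin{align*}
\is{A^kx_v}{x_{v'}}=\is{N^kx_v}{N^kx_{v'}}=\delta_{v,v'}\,\mu(v_k).
\end{align*}
Put $z_{v,k}=N^*A^{k-1}x_v$ for $k\in\nbb$. Then
\begin{align*}
\is{z_{v,k}}{z_{v',l}}=\delta_{v,v'}\,\mu(v_{k+l-1}),\qquad\is{x_\koo}{z_{v,k}}=\mu(v_{k-1}),\quad k,l\in\nbb.
\end{align*}
Let $z_{v,0}$ be the orthogonal projection of $x_\koo$ onto the closed span of $\{z_{v,k}\colon k\in\nbb\}$. These spans are pairwise orthogonal, so
\begin{align*}
\varepsilon:=\mu(\koo)-\sum_{v\in\Chi(\koo)}\|z_{v,0}\|^2\Ge0.
\end{align*}

Fix $v$, and set $t_0=\|z_{v,0}\|^2$ and $t_k=\mu(v_{k-1})$ for $k\in\nbb$. The matrices $[t_{k+l}]_{k,l\Ge0}$ and $[t_{k+l+1}]_{k,l\Ge0}$ are the Gram matrices of $\{z_{v,k}\}_{k\Ge0}$ and $\{A^kx_v\}_{k\Ge0}$, so they are positive semidefinite. By the Stieltjes theorem (cf.\ \cite{Sim}), $\{t_k\}_{k=0}^\infty$ is the moment sequence of a measure $\rho_v$ on $\rbb_+$. The measures
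\begin{align*}
\sigma_\koo=\varepsilon\delta_0+\sum_{v\in\Chi(\koo)}\rho_v,\qquad\D\sigma_{v_k}=s^{k+1}\D\rho_v
\end{align*}
satisfy \eqref{cc}, as required.
\end{proof}

\end{document}
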